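\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\R^{n}}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of the Fletcher--Nicks theorem\\ on the escaping set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fletcher and Nicks proved that a quasiregular mapping of polynomial type whose degree exceeds its inner dilatation has a non-empty open escaping set with perfect boundary. Their argument depends on Martio's local H\"older estimate. We give a proof in which that estimate, and the theory of capacities and path families behind it, is replaced by two short integral computations.
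\end{abstract}

\section{Introduction}

The Julia set of a non-linear entire function is the boundary of the set of points whose orbits tend to infinity. This is classical for polynomials and is due to Eremenko \cite{Eremenko} in the transcendental case. Since this description does not mention normal families, it is well suited to quasiregular mappings, whose iterates need not have a common bound on their dilatation. Escaping points of rapidly growing quasiregular mappings were studied in \cite{BFLM}. Here we are concerned with the analogues of polynomials.

A quasiregular mapping $f:\R^n\to\R^n$ has \emph{polynomial type} if setting $f(\infty)=\infty$ extends it continuously to $\Rb=\R^n\cup\{\infty\}$. Its \emph{degree}
\[
\deg(f)=\max_{y\in\R^n}\card f^{-1}(y)
\]
is then finite \cite{HK,Rickman}, and its \emph{escaping set} is
\[
I(f)=\{x\in\Rb: f^k(x)\to\infty\text{ as }k\to\infty\}.
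\]
Our purpose is to give a simpler proof of the following result. The inner dilatation $K_I$ is defined in Section~\ref{s:tools}.

\begin{theorem}[Fletcher and Nicks {\cite[Theorem 1.1]{FN}}]\label{main}
Suppose that $f:\R^n\to\R^n$, $n\ge2$, is a quasiregular mapping of polynomial type with $\deg(f)>K_I(f)$. Then $I(f)$ is open and contains a neighbourhood of infinity, and $\partial I(f)$ is a non-empty perfect set.
\end{theorem}

The analytic work in the original proof is done by Martio's estimate
\begin{equation}\label{martio}
|f(y)-f(x)|\le C|y-x|^{\mu},\qquad \mu=\bigl(i(x,f)/K_I(f)\bigr)^{1/(n-1)},
\end{equation}
where $y$ is near $x$ and $i(x,f)$ is the local index; see \cite{Martio} or \cite[Theorem III.4.7]{Rickman}. Bergweiler's later treatment of exceptional points \cite{Bergweiler} uses it too. This estimate lies some way into the theory. It comes from a capacity inequality with multiplicities, which is deduced in \cite{Rickman} from V\"ais\"al\"a's inequality for path families, and that in turn needs path lifting and Poletsky's lemma. The short proof of a refinement of \eqref{martio} in \cite[\S3]{FN2} likewise quotes V\"ais\"al\"a's inequality, along with a bound for the linear dilatation.

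None of these results is used below. Theorem~\ref{main} can afford an arbitrarily small loss in the exponent, and with this loss the estimate that we need has a one-page proof.

\begin{theorem}\label{growth}
Suppose that $f:\R^n\to\R^n$, $n\ge2$, is a quasiregular mapping of polynomial type and degree $d$. Then
\[
\liminf_{x\to\infty}\frac{\log|f(x)|}{\log|x|}\ge\alpha:=\left(\frac{d}{K_I(f)}\right)^{1/(n-1)}.
\]
\end{theorem}

The proof has two steps. An integration by parts shows that the maximum modulus of $f$ grows at least like $r^\alpha$. A change of variables shows that the gradient of $\log\log|f|$ is in $L^n$ near infinity, which forces the minimum modulus to keep pace. Apart from the finiteness of the degree, we quote only two facts about quasiregular mappings: they are open, and they obey the change of variables formula. Neither fact involves $K_I$, and both already underlie \eqref{martio}.

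\begin{rem}\mbox{}
\begin{enumerate}
\item The statement of Theorem~\ref{growth} is not new, since it follows from \eqref{martio} by inversion. The contribution of this note is its direct proof. The deduction of Theorem~\ref{main} in Section~\ref{s:main} is a shortened form of the argument in \cite{FN}.

\item The first step adapts to degree $d$ the `free Lagrangian' method that Iwaniec and Onninen use for homeomorphisms between annuli in the last chapter of \cite{IO}. The closest earlier work known to us is that of Tengvall \cite{Tengvall}. Building on Onninen and Zhong \cite{OZ}, he uses the same integration by parts to avoid \eqref{martio} in proving that $i(x,f)\le K_I(f)$ for mappings of bounded length distortion. His computation controls the largest ball about $f(x)$ inside the image of a ball about $x$. At infinity this corresponds to the maximum modulus, which alone does not show that orbits escape.

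\item The second step supplies the minimum modulus. The use of $\log\log$ is familiar from work on discreteness and openness \cite{MV,OZ}, and the corresponding weight appears in \cite{Tengvall}. Estimating oscillation on spheres goes back to Gehring \cite{Gehring}.

\item As noted in \cite{FN}, the inequality in Theorem~\ref{main} must be strict: the winding maps have $\deg(f)=K_I(f)$ and preserve $|x|$.
\end{enumerate}
\end{rem}

\section{Results used in the proofs}\label{s:tools}

Let $S(r)=\{x\in\R^n:|x|=r\}$ and let $\omega$ be the area of $S(1)$. Matrices carry the operator norm. A mapping $f$ from a domain $G\subseteq\R^n$ to $\R^n$ is \emph{quasiregular} if it is continuous, lies in $W^{1,n}_{\mathrm{loc}}(G)$, and satisfies
\begin{equation}\label{qr}
|f'|^n\le K_OJ_f\qquad\text{and}\qquad J_f\le K_I\min_{|h|=1}|f'h|^n
\end{equation}
almost everywhere, where $J_f=\det f'$. The least such constants $K_O,K_I\ge1$ are the outer and inner dilatations.

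We use $K_I$ only through the following bound for the adjugate matrix:
\begin{equation}\label{adj}
|\adj f'|^n\le K_IJ_f^{\,n-1}\qquad\text{almost everywhere}.
\end{equation}
Where $J_f>0$, this holds because $|\adj f'|=J_f/\min_{|h|=1}|f'h|$. Where $J_f=0$, it holds because $f'=0$.

\begin{lemma}[{\cite[I.4.1 and I.4.14]{Rickman}}; see also \cite{Pesonen}]\label{basic}
A non-constant quasiregular mapping $f:G\to\R^n$ is open. For Borel sets $E\subseteq G$ and Borel functions $h\ge0$, it satisfies
\begin{equation}\label{cov}
\int_E h(f(x))J_f(x)\,dx=\int_{\R^n}h(y)\card\bigl(E\cap f^{-1}(y)\bigr)\,dy.
\end{equation}
\end{lemma}

The other two tools are standard facts about Sobolev functions.

\begin{lemma}\label{parts}
Let $f\in W^{1,n}_{\mathrm{loc}}(\R^n,\R^n)$ be continuous, let $X:\R^n\to\R^n$ be smooth, and let $\varphi:\R^n\to\R$ be Lipschitz with compact support. Then
\begin{equation}\label{ibp}
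\int_{\R^n}\varphi\,(\dv X)(f)\,J_f\,dx=-\int_{\R^n}\bigl\langle(\adj f')X(f),\nabla\varphi\bigr\rangle\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For smooth $f$, the columns of $\adj f'$ are divergence free, so the chain rule gives $\dv\bigl((\adj f')X(f)\bigr)=(\dv X)(f)J_f$. Integrating by parts gives \eqref{ibp}. In general, the mollifications of $f$ converge to $f$ locally uniformly and in $W^{1,n}_{\mathrm{loc}}$, so both sides pass to the limit.
\end{proof}

The second is Morrey's inequality on the sphere $S(r)$, which applies because the exponent $n$ exceeds the dimension $n-1$.

\begin{lemma}[see {\cite[Chapter 2]{HenclK}}]\label{osc}
If $v$ is a continuous real function in $W^{1,n}_{\mathrm{loc}}(\{|x|>1\})$, then for almost every $r>1$,
\[
\Bigl(\max_{S(r)}v-\min_{S(r)}v\Bigr)^n\le C_n\,r\int_{S(r)}|\nabla v|^n\,dS,
\]
where $C_n$ depends only on $n$.
\end{lemma}

\section{Proof of Theorem \ref{growth}}

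Choose a point $c$ with $d$ pre-images. Since $f$ is open, every point near $c$ also has $d$ pre-images. Replacing $f(x)$ by $a(f(bx)-c)$, where $a,b>0$, does not affect the degree, the dilatations or the conclusion. Taking first $a$ and then $b$ large, we may therefore assume that
\begin{equation}\label{normal}
\card f^{-1}(y)=d\ \text{ for }|y|\le1,\qquad |f(x)|>e\ \text{ for }|x|\ge1.
\end{equation}
For $r>1$, let $M(r)$ and $m(r)$ be the maximum and minimum of $|f|$ on $S(r)$. By openness, $|f|$ has no local maximum and no positive local minimum. As $|f|$ tends to infinity at infinity, it follows that
\begin{equation}\label{maxmin}
|f(x)|\le M(r)\ \text{ for }|x|\le r,\qquad |f(x)|\ge m(r)\ \text{ for }|x|\ge r.
\end{equation}

\medskip\noindent\textbf{Step 1: the maximum modulus.}
Take a smooth vector field $X$ on $\R^n$ with $X(y)=y/|y|^n$ for $|y|\ge1$. Then $\dv X$ vanishes for $|y|\ge1$, and it has integral $\omega$ by the divergence theorem. Fix $r>1$ and apply Lemma~\ref{parts} with
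\[
\varphi(x)=\min\{\log r,\ \log^+(r/|x|)\}.
\]
By \eqref{normal}, the function $(\dv X)(f)$ is supported in the unit ball, where $\varphi=\log r$. So the left side of \eqref{ibp} equals $d\omega\log r$, by \eqref{normal} and by \eqref{cov} applied to the positive and negative parts of $\dv X$. On the right side, $|\nabla\varphi|$ equals $1/|x|$ on $A=\{1<|x|<r\}$ and vanishes almost everywhere else. Thus \eqref{adj} and H\"older's inequality give
\begin{align*}
d\omega\log r\le\int_A\frac{|\adj f'|}{|f|^{n-1}}\,\frac{dx}{|x|}
&\le K_I^{1/n}\left(\int_A\frac{J_f}{|f|^n}\,dx\right)^{\frac{n-1}{n}}\left(\int_A\frac{dx}{|x|^n}\right)^{\frac1n}\\
&\le K_I^{1/n}\bigl(d\omega\log M(r)\bigr)^{\frac{n-1}{n}}(\omega\log r)^{\frac1n}.
\end{align*}
The last line uses \eqref{cov} and the inclusion $f(A)\subseteq\{1<|y|\le M(r)\}$. Taking $n$th powers and cancelling gives $d(\log r)^{n-1}\le K_I(\log M(r))^{n-1}$, that is,
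\begin{equation}\label{M}
\log M(r)\ge\alpha\log r.
\end{equation}

\medskip\noindent\textbf{Step 2: the minimum modulus.}
Let $v=\log\log|f|$ on $\{|x|>1\}$. By the chain rule, \eqref{qr} and \eqref{cov},
\[
\int_{|x|>1}|\nabla v|^n\,dx\le K_O\int_{|x|>1}\frac{J_f\,dx}{(|f|\log|f|)^n}
\le K_O\,d\int_{|y|>e}\frac{dy}{(|y|\log|y|)^n}=\frac{K_O\,d\,\omega}{n-1}.
\]
The oscillation of $v$ on $S(r)$ is $\delta(r)=\log\log M(r)-\log\log m(r)$, so Lemma~\ref{osc} shows that
\[
\int_1^\infty\delta(r)^n\,\frac{dr}{r}<\infty.
\]
Hence there are radii $r_j\in[2^j,2^{j+1}]$, $j\ge1$, with $\delta(r_j)\to0$. If $2^{j+1}\le|x|\le2^{j+2}$, then $|x|/4\le r_j\le|x|$, and \eqref{maxmin} and \eqref{M} give
\[
\log|f(x)|\ge\log m(r_j)=e^{-\delta(r_j)}\log M(r_j)\ge e^{-\delta(r_j)}\alpha\log\frac{|x|}{4}.
\]
Dividing by $\log|x|$ and letting $j\to\infty$ proves the theorem. \qed

\section{Proof of Theorem \ref{main}}\label{s:main}

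Now $\alpha>1$, so Theorem~\ref{growth} provides a closed ball $D$ about the origin outside which $|f(x)|\ge2|x|$. The sets $f^{-k}(D)$, $k\ge0$, are therefore compact and decreasing, and the set of non-escaping points is
\begin{equation}\label{P}
P:=\Rb\setminus I(f)=\bigcap_{k\ge0}f^{-k}(D).
\end{equation}
So $I(f)$ is open and contains $\Rb\setminus D$. The image $f(\R^n)$ is open, and it is closed in $\R^n$ because $f$ has polynomial type. Thus $f$ is onto, and \eqref{P} shows that $P\ne\emptyset$. It follows that $\partial I(f)$ is a non-empty closed subset of $P$. Note also that $f^{-1}(P)=P$.

Suppose that $p$ is an isolated point of $\partial I(f)$, and let $B$ be an open ball about $p$ with $\overline B\cap\partial I(f)=\{p\}$. The connected set $\overline B\setminus\{p\}$ meets $I(f)$ and misses its boundary, so $\overline B\cap P=\{p\}$. By \eqref{P} and the compactness of $\partial B$, there is $k$ with $f^k(\partial B)\cap D=\emptyset$. Then the set
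\[
f^k(B)\cap D=f^k(\overline B)\cap D
\]
is both open and closed in $D$, and it contains $f^k(p)$. Hence $P\subseteq D\subseteq f^k(B)$, and so $P=f^k(B\cap P)$ is a single point. Therefore
\[
P=\{p\}\qquad\text{and}\qquad f^{-1}(p)=\{p\}.
\]

We now exchange $p$ and $\infty$. Let $\sigma(x)=p+(x-p)/|x-p|^2$ and $g=\sigma\circ f\circ\sigma$. Each of $p$ and $\infty$ is its own unique pre-image under $f$. So $g$ maps $\R^n$ continuously to itself, tends to infinity at infinity, and has the same degree $d$ as $f$. Since $\sigma$ is conformal and the two reversals of orientation cancel, $g$ is quasiregular on $\R^n\setminus\{p\}$ with the same dilatations as $f$. Moreover, \eqref{qr} and \eqref{cov} give
\[
\int_{B\setminus\{p\}}|g'|^n\,dx\le K_O\,d\,\vol g(B)<\infty.
\]
Almost every line parallel to a coordinate axis misses $p$, so $g\in W^{1,n}(B)$ by absolute continuity on lines.

Thus $g$ satisfies the hypotheses of the theorem, and by the first paragraph there is $y\in\R^n$ with $g^j(y)\to\infty$. The point $\sigma(y)$ is different from $p$, but its orbit under $f$ converges to $p$. This contradicts $P=\{p\}$, so $\partial I(f)$ has no isolated points. \qed

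\end{document}
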